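# Sharp regularity for the inhomogeneous porous medium equation by a single blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Araújo, Maia and Urbano on the Hölder exponent of bounded solutions of the porous medium equation with a source in $L^r_tL^q_x$. One blow-up argument treats degenerate and non-degenerate points together. It uses no Hölder theory for equations with a source, linear or nonlinear, and does not assume that the solution is continuous. It also gives a larger exponent than the original theorem.

## 1. Introduction

Fix $m>1$ and $1\le q,r\le\infty$. Write $s^m=|s|^{m-1}s$, $Q_R=B_R\times(-R^2,0)\subset\mathbb R^n\times\mathbb R$, and $L^{q,r}=L^r_tL^q_x$. We study
$$
\partial_tu=\Delta u^m+f,\qquad f\in L^{q,r},\qquad \kappa:=2-\frac2r-\frac nq>0. \tag{1}
$$
A *weak solution* of $\partial_tw=\Delta\Phi(w)+g$ is a locally bounded function $w$ with $\nabla\Phi(w)\in L^2_{\rm loc}$ that satisfies the equation in distributions. Remark 1 compares this with the definition in [2].

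Two exponents govern the problem. The first is
$$
\gamma_*=\frac{(2q-n)r-2q}{q\,[mr-(m-1)]}=\frac{\kappa}{1+(m-1)(1-1/r)} .
$$
The second is the optimal Hölder exponent $\alpha_0$ of the homogeneous equation. It is the supremum of those $a\in(0,1]$ for which there is a constant $C_a$ such that
$$
|v(x,t)-v(y,t)|\le C_a|x-y|^a\quad\text{in }Q_{1/2} \tag{2}
$$
for every weak solution of $\partial_tv=\Delta v^m$ in $Q_1$ with $|v|\le1$. This is how $\alpha_0$ is used in [2]. A companion estimate in time is also used there, which we shall not need.

### Known results

Araújo, Maia and Urbano [2] proved that locally bounded weak solutions of (1) are locally $C^{0,\gamma}$ in space and $C^{0,\gamma/\theta}$ in time, where $\theta=2-(m-1)\gamma$, whenever
$$
0<\gamma\le\gamma_*\quad\text{and}\quad\gamma<\alpha_0/m .
$$
Diehl [6] replaced $\alpha_0/m$ by $2\alpha_0/(2+(m-1)\alpha_0)$. Doubly nonlinear versions are in [3, 4].

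To my knowledge, the existing proofs all follow the scheme of [2], which is surveyed in [10]:

1. The Hölder theory of the inhomogeneous degenerate equation is quoted to prove an approximation lemma.
2. After a reduction to small data, the lemma is iterated over the scales at which $|u(0,0)|$ is small.
3. At finer scales, the degenerate Hölder theory is used again to show that the equation is uniformly parabolic. The sharp Hölder estimate for linear equations with continuous coefficients and an $L^{q,r}$ source is then quoted.
4. The estimates in three ranges of radii are patched together.

### What is new

**Theorem.** *Let $0<\gamma\le\gamma_*$ and $\gamma<\min\{\alpha_0,\frac2{m+1}\}$, and put $\theta=2-(m-1)\gamma$. Let $u$ be a weak solution of (1) in $Q_2$ with $|u|\le M$ and $\|f\|_{L^{q,r}(Q_2)}\le M$. Then, after modification on a null set,*
$$
|u(x,t)-u(y,s)|\le C\big(|x-y|^\gamma+|t-s|^{\gamma/\theta}\big)\quad\text{in }Q_1, \tag{3}
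$$
*where $C$ depends only on $n,m,q,r,\gamma,M$.*

The local statement in any domain follows by applying this to $u(x_0+Rx,t_0+R^2t)$. Since $\alpha_0/m<\min\{\alpha_0,\frac2{m+1}\}$, the Theorem contains the main theorem of [2], including the time exponent and the endpoint $\gamma=\gamma_*$. It also contains Diehl's range. For sign-changing solutions it gives every $\gamma\le\gamma_*$ with $\gamma<\alpha_0$, and neither bound can be raised (Remark 3).

The proof dispenses with the four steps above and with both theories quoted in them. The only Hölder or gradient estimates it imports are (2), which defines $\alpha_0$, and the interior gradient estimate for the heat equation.

The new ingredient is the family of cylinders (4) below. They are indexed by the permitted oscillation, and they widen as $|u(0,0)|$ grows. Rescaling them produces a compact family of equations containing both the porous medium equation and the heat equation, so the transition between the two regimes never has to be located.

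Proving estimates by blow-up and a Liouville theorem is the method of L. Simon [9]. Cylinders that depend on the solution go back to DiBenedetto [5]. Section 3 uses textbook arguments of Aubin–Lions and De Giorgi, written out in full.

## 2. Proof of the Theorem

We use the following compactness lemma, which involves no Hölder exponent. It is proved in Section 3.

**Lemma.** *Let $\Phi_j$ and $\Phi$ be increasing $C^1$ bijections of $\mathbb R$ with $\Phi_j\to\Phi$ in $C^1_{\rm loc}$. Suppose that, for each $R$ and all large $j$, the function $w_j$ is a weak solution of $\partial_tw_j=\Delta\Phi_j(w_j)+g_j$ in $Q_R$ with $|w_j|\le C_R$, and that $\|g_j\|_{L^{q,r}(Q_R)}\to0$.*

*Then a subsequence converges a.e. in $\mathbb R^n\times(-\infty,0)$ to a weak solution $w$ of $\partial_tw=\Delta\Phi(w)$. If $w$ is constant, this subsequence converges in $L^\infty(Q_1)$.*

Put $\beta=\theta/\gamma$. Then $\beta+m-1=2/\gamma$, and $\beta>2$ because $\gamma<\frac2{m+1}$. Since $u$ is not yet known to be continuous, we use the pointwise values
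$$
u^*(z)=\lim_{\delta\to0}\ \operatorname*{ess\,sup}_{z+Q_\delta}u .
$$
Let $b=u^*(0,0)$. For $\varepsilon,\omega>0$ define
$$
D(\omega)=B_\rho\times(-\tau,0),\qquad \tau=\varepsilon\,\omega^\beta,\qquad \rho^2=\tau\,(|b|+\omega)^{m-1}. \tag{4}
$$
Note that $\rho\ge\sqrt\varepsilon\,\omega^{1/\gamma}$.

**Claim.** *There is $\varepsilon=\varepsilon(n,m,q,r,\gamma,M)>0$ such that every weak solution of (1) in $Q_1$ with $|u|\le M$ and $\|f\|_{L^{q,r}(Q_1)}\le M$ satisfies, for every $\omega>0$,*
$$
|u-b|\le\omega\quad\text{a.e. in }D(\omega)\cap Q_1. \tag{5}
$$

The Claim implies the Theorem. Indeed, applied at a point $z_0=(x_0,t_0)\in Q_1$, it gives
$$
|u(x,t)-u^*(z_0)|\le C\big(|x-x_0|^\gamma+|t-t_0|^{\gamma/\theta}\big)\quad\text{a.e. in }z_0+Q_1 .
$$
Hence $u^*=u$ at Lebesgue points. By the definition of $u^*$, the same bound holds for $u^*(x,t)$ at every $(x,t)\in Q_1$ with $t\le t_0$ and $|x-x_0|<1$. For $|x-x_0|\ge1$ it is trivial. So $u^*$ satisfies (3).

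### Proof of the Claim

**Step 1: blow up at an almost largest bad scale.** Suppose the Claim fails for $\varepsilon_j\to0$, with solutions $u_j$, sources $f_j$, values $b_j$ and cylinders $D_j(\omega)$. Inequality (5) is trivial for $\omega\ge2M$. So we can choose $\omega_j<2M$ such that (5) fails for $\omega=\omega_j$ and holds for all $\omega\ge2\omega_j$. Let $\rho_j,\tau_j$ be the dimensions of $D_j(\omega_j)$, and set
$$
w_j(x,t)=\frac{u_j(\rho_jx,\tau_jt)-b_j}{\omega_j},\qquad k_j=\frac{b_j}{|b_j|+\omega_j},\qquad \lambda_j=\frac{\omega_j}{|b_j|+\omega_j}.
$$
Passing to a subsequence, $(k_j,\lambda_j)\to(k,\lambda)$ with $\lambda\geq 0$ and $|k|+\lambda=1$.

Fix $L\ge2$. For large $j$ we have $D_j(L\omega_j)\subset Q_1$, because $\varepsilon_j\to0$. The choice of $\omega_j$ then gives
$$
w_j^*(0,0)=0,\qquad \|w_j\|_{L^\infty(Q_1)}>1, \tag{6}
$$
$$
|w_j|\le L\quad\text{a.e. in }\ \big\{|x|^2<L^\beta(|k_j|+\lambda_jL)^{m-1},\ -L^\beta<t<0\big\}. \tag{7}
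$$
The set in (7) contains $Q_{L^{\beta/2}}$, so the $w_j$ are eventually uniformly bounded on each $Q_R$.

By (4), $w_j$ is a weak solution of $\partial_tw_j=\Delta\Phi_j(w_j)+g_j$, where
$$
\Phi_j(s)=m\int_0^s|k_j+\lambda_j\xi|^{m-1}\,d\xi,\qquad g_j(x,t)=\frac{\tau_j}{\omega_j}f_j(\rho_jx,\tau_jt).
$$
Clearly $\Phi_j\to\Phi$ in $C^1_{\rm loc}$, where $\Phi$ is given by the same formula with $(k,\lambda)$. All these functions are increasing bijections of $\mathbb R$. Since $\rho_j\ge\sqrt{\varepsilon_j}\,\omega_j^{1/\gamma}$ and $\gamma\le\gamma_*$,
$$
\|g_j\|_{L^{q,r}}\le M\,\omega_j^{-1}\,\tau_j^{1-1/r}\rho_j^{-n/q}\le M\,\varepsilon_j^{\kappa/2}\,\omega_j^{\kappa/\gamma-\kappa/\gamma_*}\longrightarrow0 .
$$
By the Lemma, a subsequence converges a.e. to a weak solution $w$ of $\partial_tw=\Delta\Phi(w)$ in $\mathbb R^n\times(-\infty,0)$. By (7), for every $L\ge2$,
$$
|w|\le L\quad\text{in }B_{R_L}\times(-L^\beta,0),\qquad\text{where }R_L^2=L^\beta A_L^{m-1},\quad A_L=|k|+\lambda L .
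$$

**Step 2: the limit is constant.** If $\lambda=0$, then $\partial_tw=m\Delta w$ and $R_L=L^{\beta/2}$. The gradient estimate for the heat equation gives
$$
|\nabla w|\le C\,L^{1-\beta/2}\quad\text{in }Q_{R_L/2}.
$$
If $\lambda>0$, then
$$
v(x,t)=A_L^{-1}\big(k+\lambda\,w(R_Lx,L^\beta t)\big)
$$
is a weak solution of $\partial_tv=\Delta v^m$ in $Q_1$ with $|v|\le1$. Apply (2) with some $a>\gamma$. Since $\lambda L\le A_L\le L$, we have $R_L\ge\lambda^{(m-1)/2}L^{1/\gamma}$, and therefore
$$
|w(x,t)-w(y,t)|\le C\,L^{1-a/\gamma}\,|x-y|^a\quad\text{in }B_{R_L/2}\times(-L^\beta/4,0).
$$
In both estimates $C$ is independent of $L$ and the power of $L$ is negative. Letting $L\to\infty$ shows that $w$ does not depend on $x$. By the equation, $w$ is a constant $c$.

The Lemma now gives $\|w_j-c\|_{L^\infty(Q_1)}\to0$. The first part of (6) forces $c=0$, which contradicts the second part. This proves the Claim and the Theorem. ∎

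## 3. Proof of the Lemma

Put $W_j=\Phi_j(w_j)$. Throughout, $j$ is large and constants do not depend on $j$. By monotonicity, $\Phi_j^{-1}\to\Phi^{-1}$ locally uniformly.

**Energy inequality.** Let $h$ be nondecreasing and Lipschitz, and let $H'=h\circ\Phi_j$. For $0\le\varphi\in C_c^\infty$ we have the standard inequality (cf. [1])
$$
\iint -H(w_j)\,\partial_t\varphi+\nabla W_j\cdot\nabla\big(h(W_j)\varphi\big)\le\iint g_j\,h(W_j)\,\varphi . \tag{8}
$$
To obtain it, average the equation over $(t-\delta,t)$ and test with $h(W_j)\varphi$. Then use the convexity inequality
$$
H(w_j(t))-H(w_j(t-\delta))\le h(W_j(t))\,\big(w_j(t)-w_j(t-\delta)\big)
$$
and let $\delta\to0$.

Take $h(s)=(s-\ell)_+$ with $\ell$ in a fixed bounded set. Put $H(s)=\int_{-\infty}^s h(\Phi_j(\xi))\,d\xi$ and $Z=(W_j-\ell)_+$. On $Q_R$ the functions $w_j$ are uniformly bounded, and the $\Phi_j'$ are locally uniformly bounded. Hence
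$$
Z\le C,\qquad Z^2/C\le H(w_j)\le CZ\qquad\text{in }Q_R .
$$
Let $0\le\zeta\le1$ be a smooth cutoff on $\{t<0\}$ that vanishes outside $Q_R$. In (8), let $\varphi$ approximate $\zeta^2\mathbf 1_{\{t<t_0\}}$. Since $\nabla W_j\cdot\nabla(Z\zeta^2)=|\nabla(\zeta Z)|^2-Z^2|\nabla\zeta|^2$, we get
$$
\mathcal E(\zeta Z):=\operatorname*{ess\,sup}_{t<0}\int(\zeta Z)^2dx+\iint|\nabla(\zeta Z)|^2\le C\iint\big(|\partial_t\zeta|+|\nabla\zeta|^2+|g_j|\zeta^2\big)Z . \tag{9}
$$

**Convergence a.e.** Choosing $\ell$ below all values of the $W_j$ on $Q_{2R}$, we see from (9) that $\nabla W_j$ is bounded in $L^2(Q_R)$, for every $R$. The $\Phi_j^{-1}$ are locally equicontinuous, so for each $\eta>0$ and for $s,s'$ in a bounded set,
$$
|s-s'|\le\eta+C_\eta|\Phi_j(s)-\Phi_j(s')| .
$$
Let the superscript $\delta$ denote mollification in $x$. These two facts show that $w_j^\delta\to w_j$ in $L^1(Q_R)$ as $\delta\to0$, uniformly in $j$. For fixed $\delta$, the sequence $w_j^\delta$ is bounded in $W^{1,1}(Q_R)$, because $\partial_tw_j^\delta=\Delta W_j^\delta+g_j^\delta$. By Rellich's theorem, $(w_j)$ is precompact in $L^1(Q_R)$.

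A diagonal subsequence therefore converges a.e. to some $w$ with $\nabla\Phi(w)\in L^2_{\rm loc}$. The equation passes to the limit by dominated convergence.

**Uniform convergence when $w\equiv c$.** Put $\nu=\kappa/n$ and $p=2+2\nu$, and let $q',r'$ be the conjugate exponents of $q,r$. The exponents $q_1=pq'$ and $r_1=pr'$ exceed $2$ and satisfy $2/r_1+n/q_1=n/2$. Integrating in time the $r_1$-th power of the Gagliardo–Nirenberg inequality $\|z\|_{q_1}\le C\|\nabla z\|_2^{2/r_1}\|z\|_2^{1-2/r_1}$ gives
$$
\big\||z|^p\big\|_{L^{q',r'}}=\|z\|_{L^{q_1,r_1}}^p\le C\,\mathcal E(z)^{1+\nu}. \tag{10}
$$

Fix $\eta\in(0,1)$ and let $P_i=Q_{1+2^{-i}}$. Take cutoffs $\zeta_i$ equal to $1$ on $P_{i+1}$ and to $0$ outside $P_i$, with $|\partial_t\zeta_i|+|\nabla\zeta_i|^2\le C4^i$. Set
$$
Z_i=\big(W_j-\Phi(c)-\eta(1-2^{-i})\big)_+,\qquad E_i=\mathcal E(\zeta_iZ_i).
$$
Wherever $Z_{i+1}>0$ we have $Z_i>2^{-i-1}\eta$. Since $Z_{i+1}\le C$, it follows that $Z_{i+1}\le C\,(2^{i+1}\eta^{-1}\zeta_iZ_i)^p$ on $P_{i+1}$. By (9), Hölder's inequality and (10),
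$$
E_{i+1}\le C4^i\,\|Z_{i+1}\|_{L^{q',r'}(P_{i+1})}\le K^{i+1}E_i^{1+\nu},
$$
with $K>1$ independent of $i$ and $j$.

As $j\to\infty$, $Z_0\to0$ a.e. and boundedly, and $g_j\to0$ in $L^1(Q_2)$. So (9) gives $E_0\to0$. Once $E_0\le K^{-1/\nu-1/\nu^2}$, induction yields $E_i\le K^{-i/\nu}E_0$, which tends to $0$ as $i\to\infty$. Thus $W_j\le\Phi(c)+\eta$ a.e. in $Q_1$ for all large $j$.

The same argument for $-w_j$, with nonlinearity $-\Phi_j(-s)$, gives $W_j\ge\Phi(c)-\eta$. Hence $W_j\to\Phi(c)$ in $L^\infty(Q_1)$, and so $w_j\to c$ in $L^\infty(Q_1)$. ∎

This section is what frees the proof from the Hölder theory of inhomogeneous equations. A reader who grants that theory, as [2] does, needs only the bound on $\nabla W_j$ and the Arzelà–Ascoli theorem. Indeed, if $\lambda>0$ in Section 2, then $k_j+\lambda_jw_j$ solves (1) with source $\lambda_jg_j$. If $\lambda=0$, the equations for $w_j$ are uniformly parabolic on each $Q_R$ for large $j$, and the De Giorgi–Nash estimate [7, Ch. III] applies.

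## 4. Remarks

**Remark 1 (the notion of solution).** In [2], solutions are required to satisfy $u\in C_{\rm loc}(L^2_{\rm loc})$ and $\nabla(|u|^{(m-1)/2}u)\in L^2_{\rm loc}$. (The power is printed there as $|u|^{(m+1)/2}$. It must be read with its sign, since otherwise $\operatorname{sign}x_1$ would count as a solution.) For bounded $u$ this implies $\nabla u^m\in L^2_{\rm loc}$, so the Theorem covers these solutions.

Conversely, our weak solutions with $f=0$ have both properties, so the two definitions give the same $\alpha_0$. First, every such solution has a representative in $C(L^{m+1}_{\rm loc})$ by [8, Lemma 4.2]. Second, use (8) with $h(s)=\int_0^s(|\xi|+\delta)^{1/m-1}d\xi$, which is locally bounded uniformly in $\delta$. This bounds $(|u|^m+\delta)^{1/m-1}|\nabla u^m|^2$ in $L^1_{\rm loc}$, and letting $\delta\to0$ gives $\nabla(|u|^{(m-1)/2}u)\in L^2_{\rm loc}$.

**Remark 2 (nonnegative solutions).** If the $u_j$ are nonnegative, so is the function $v$ in Step 2. Hence, for $u\ge0$, the Theorem holds with $\alpha_0$ defined through nonnegative solutions only. That exponent may be larger.

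**Remark 3 (optimality).** The stationary solution $\operatorname{sign}(x_1)|x_1|^{1/m}$ shows that $\alpha_0\le1/m<\frac2{m+1}$ for sign-changing solutions. For them the hypothesis of the Theorem is therefore just $0<\gamma\le\gamma_*$ and $\gamma<\alpha_0$.

Estimate (3) fails for $\gamma>\alpha_0$ by the definition of $\alpha_0$. It also fails for $\gamma>\gamma_*$. To see this, take $0\not\equiv\psi\in C_c^\infty(Q_1)$, put $\theta_*=2-(m-1)\gamma_*>0$, and set
$$
u_\delta(x,t)=\delta^{\gamma_*}\,\psi(x/\delta,\,t/\delta^{\theta_*})^2,\qquad 0<\delta<1 .
$$
These functions are uniformly bounded, and the $L^{q,r}$ norm of $\partial_tu_\delta-\Delta u_\delta^m$ does not depend on $\delta$. Their spatial $C^{0,\gamma}$ seminorms are at least a constant times $\delta^{\gamma_*-\gamma}$, which is unbounded. We make no claim about $\gamma=\alpha_0$.
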